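\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}

\title{Latent coordinates of sparse random subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The percolated hypercube is the random graph on $\{0,1\}^n$ that keeps each edge of the $n$-cube independently with probability $p$. Can the coordinates of its vertices be recovered once their labels are erased? This is known to be possible, in polynomial time, when the average degree $pn$ is at least $C\log n$. We prove that recovery already begins at the percolation threshold $pn=1$. For every fixed $c=pn>1$, a polynomial-time algorithm finds the exact coordinates of a positive fraction of the vertices and approximately locates almost all of the giant component. Its mean error is asymptotically the smallest possible, and for $c\le1$ no algorithm does better than guessing. We then show that, if $pn\to\infty$, all but a fraction $e^{-(1-\varepsilon)pn}$ of the vertices can be located exactly in polynomial time. This exponent is optimal when $p\to0$.
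\end{abstract}

\section{Introduction}

The \emph{$n$-cube} $Q_n$ is the graph on $V=\{0,1\}^n$ whose edges join the vertices that differ in one coordinate. Its automorphisms are called \emph{isometries}, and we put $N=2^n$. The \emph{percolated hypercube} $G=Q_n(p)$ keeps each edge of $Q_n$ independently with probability $p$. In the \emph{recovery problem}, an algorithm receives $p$ and a copy of $G$ whose vertices have been given uniformly random names. It must propose a position $z(v)\in V$ for each vertex $v$. Isometries preserve the law of $G$, so the best one can ask is that $z$ be close to an isometry. With $d$ the Hamming distance, we set
\[
\err(z)=\min_{\pi\text{ isometry}}\ \frac1{nN}\sum_{v\in V}d(z(v),\pi(v)).
\]
Random guessing has error $1/2-o(1)$.

\medskip
Kapralov, Trevisan and Wrzos-Kaminska \cite{KTW} introduced this problem as a model of community detection with heavily overlapping communities. They proved that if $pn\ge C\log n$, for a large constant $C$, then an exhaustive search locates all but a fraction $1/\mathrm{poly}(n)$ of the vertices. Buhai, Mazzali and Wrzos-Kaminska \cite{BMW} recently obtained the same guarantee, under the same hypothesis, in time polynomial in $N$. Both works show that the sparsest balanced cuts of $G$ are close to coordinate cuts. This fails when $pn$ is bounded, since a positive fraction of the vertices are then isolated. Two questions remain:
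\begin{itemize}
\item How small can $p$ be before recovery becomes impossible?
\item For a given $p$, what is the smallest error, and is it reached in polynomial time?
\end{itemize}

For $c>0$, let $\beta=\beta(c)$ be the largest solution of $\beta=1-e^{-c\beta}$. Let $\psi=\psi(c)$ be the probability that a Poisson variable of mean $c\beta$ is at least $3$. Both are positive exactly when $c>1$. Our first theorem says that recovery is possible as soon as $G$ has a giant component.

\begin{theorem}\label{thm:main}
Fix $c>1$ and let $p=c/n$. There is an algorithm that, with high probability, runs in time $N^{O(1)}$ and returns a map $z$ such that, for some isometry $\pi$:
\begin{enumerate}
\item[(a)] $z=\pi$ on at least $(\psi-o(1))N$ vertices, including all but $o(N)$ of the vertices of degree at least $3$ in the $2$-core of $G$;
\item[(b)] for any $\omega\to\infty$, we have $d(z(v),\pi(v))\le\omega$ for all but $o(N)$ vertices $v$ of the giant component;
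\item[(c)] $\err(z)\le(1-\beta)/2+o(1)$.
\end{enumerate}
\end{theorem}

When the average degree tends to infinity, however slowly, almost every vertex can be located exactly. The next theorem extends the recovery guarantees of \cite{KTW,BMW} to this whole range and sharpens their error bound.

\begin{theorem}\label{thm:exp}
Fix $\varepsilon>0$ and suppose that $pn\to\infty$. There is an algorithm that, with high probability, runs in time $N^{O(1)}$ and returns a map that agrees with an isometry on all but at most $e^{-(1-\varepsilon)pn}N$ vertices.
\end{theorem}

The exponent of the running time depends only on $c$ in Theorem~\ref{thm:main}, and only on $\varepsilon$ in Theorem~\ref{thm:exp}. Unlimited computing time does not improve these errors.

\begin{theorem}\label{thm:lower}
Let $z$ be the output of any algorithm.
\begin{enumerate}
\item[(a)] If $p=c/n$ with $c>0$ fixed, then $\err(z)\ge(1-\beta)/2-o(1)$ with high probability.
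\item[(b)] If $p\to0$ then, with high probability, $z$ differs from every isometry on at least $\frac14(1-p)^nN$ vertices.
\end{enumerate}
\end{theorem}

Thus the optimal error at average degree $c$ tends to $(1-\beta(c))/2$, and the threshold for beating a random guess is $c=1$. Moreover, all but $o(N)$ vertices can be located exactly if and only if $pn\to\infty$.

\medskip
Our method resembles an idea of Bridoux, Picard Marchetto and Richard \cite{BPR}, who used it to reconstruct a Boolean network from its unlabelled asynchronous dynamics. They call a path of length $3$ between two adjacent vertices of $Q_n$ a \emph{staple}. Adjacent vertices have $n-1$ disjoint staples, while vertices at distance $3$ have only three disjoint paths of that length. So a count of paths, which survives relabelling, reveals a distance. They deduce that for $p\ge0.72$, with high probability, every embedding of $G$ in $Q_n$ is an isometry. At $p=c/n$ almost no edge has a staple, and the paths we count are much longer. We show that a suitably normalised count of paths of length $\Theta(n)$ decreases by a constant factor with each unit of distance, and that this factor can be detected.

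Several ingredients have earlier sources. Long paths were counted to reach the detection threshold in the stochastic block model \cite{Mas,MNS,HS}, where splitting the edges into several rounds is also standard \cite{ABH}. Long paths in randomly weighted or percolated cubes are studied in \cite{FP,Mar,ADLZ}. Growing trees in disjoint subcubes goes back to \cite{AKS,BKL}, and reading a coordinate from the distances to the two ends of an edge goes back to Djokovi\'c \cite{Dj}.

\medskip
Section~\ref{sec:def} fixes the notation. Sections~\ref{sec:main}, \ref{sec:exp} and \ref{sec:lower} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:exp} and \ref{thm:lower}, and most of the work lies in the first of them. Section~\ref{sec:conc} lists some open questions.

\section{Definitions}\label{sec:def}

Logarithms are natural unless a base is shown. \emph{With high probability} (w.h.p.) means with probability tending to $1$ as $n\to\infty$. Vertices are added modulo $2$, and the edge between $x$ and $x+e_j$ has \emph{direction} $j$. The isometries are the $2^nn!$ maps that permute the coordinates and add a fixed vector. The Hamming ball of radius $k$ around $x$ is $B(x,k)$. A \emph{walk} may repeat vertices and a \emph{path} may not. We write $|\gamma|$ for the number of edges of $\gamma$, and $|\gamma\cap\gamma'|$ for the number of edges common to two paths.

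\medskip
Let $T_c$ be the Galton--Watson tree with Poisson offspring of mean $c$, and let $\beta_k$ be the probability that it reaches generation $k$, so that $\beta_k\downarrow\beta$. For $p=c/n$, breadth-first search shows that the ball of any fixed radius around a vertex of $G$ converges in law to the corresponding ball of $T_c$. If $c>1$ then w.h.p.\ one component of $G$, the \emph{giant}, has $(\beta+o(1))N$ vertices, and all others have $O(n)$ vertices \cite{AKS,BKL}. The \emph{$2$-core} is the largest subgraph of minimum degree at least $2$.

A sum of indicators is \emph{local} if each of them is independent of all but $2^{o(n)}$ of the others. Its variance is then at most $2^{o(n)}$ times its mean, and we apply Chebyshev's inequality to such sums without further comment.

\medskip
Let $P_k(x,y)$ be the probability that the simple random walk on $Q_n$ goes from $x$ to $y$ in $k$ steps, and let $q_k=\max_{x,y}P_k(x,y)$. The sequence $q_k$ is non-increasing, and $q_{2i}=P_{2i}(x,x)$ by Cauchy--Schwarz. We have
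\begin{equation}\label{eq:q}
P_2(x,y)\le\frac2{n^2}\ \ (x\ne y),\qquad q_3\le\frac3{n^2},\qquad q_{2i}\le\Big(\frac in\Big)^i,\qquad q_{2n}\le2e^{-0.67n}.
\end{equation}
The first two bounds are direct counts. The third holds because the steps of a closed walk can be paired by direction, and there are $(2i-1)!!\le i^i$ pairings. The last follows from $q_{2n}=2^{-n}\sum_i\binom ni(1-2i/n)^{2n}\le2^{1-n}(1+e^{-4})^n$.

The \emph{continuous walk} flips each coordinate independently at rate $1$. It goes from $x$ to $y$ in time $s$ with probability
\begin{equation}\label{eq:H}
H_s(x,y)=\Big(\frac{1+e^{-2s}}2\Big)^n(\tanh s)^{d(x,y)}.
\end{equation}

\section{Recovery at bounded degree}\label{sec:main}

This section proves Theorem~\ref{thm:main}, so $c>1$ is fixed and $p=c/n$. Implicit constants may depend on $c$.

Here is the plan. If $uu'$ is an edge of direction $j$, a vertex $w$ is closer to $u$ than to $u'$ exactly when $w_j=u_j$. We would therefore like to compare the numbers of long paths from $w$ to $u$ and to $u'$. These numbers are not concentrated, because they depend on what $G$ looks like near the endpoints. So we first explore $G$ around the endpoints, and count the paths between the explored regions. This blurs the position of each endpoint. We average out the blur at $u$ and $u'$ by choosing vertices of large degree, and we remove it at $w$ by a majority vote between three branches.

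We use the parameters
\[
r=\lceil4\log_cn\rceil,\qquad M=\lceil n^{0.1}\rceil,\qquad\theta=\tanh t,\qquad\kappa=e^{-t\tanh2t}.
\]
Here $t$ is an integer depending only on $c$, large enough that \eqref{eq:t} below holds and that, for large $n$,
\begin{equation}\label{eq:theta}
\theta^{-4(r+1)}\le n^{0.01}.
\end{equation}

\subsection{Branches and anchors}

Let $X$ be a set of at most two vertices, let $a\notin X$, and let $S_k$ be the set of vertices at distance $k$ from $a$ in $G-X$. Run a breadth-first search from $a$ in $G-X$, stopping at the first $k$ such that $|S_k|\ge n^3$ or $k=r$. Its outcome is the \emph{branch} of $a$ in $G-X$. The \emph{interior} of the branch is $S_0\cup\dots\cup S_{k-1}$. It has fewer than $rn^3$ vertices, and only edges incident with it are examined.

The branch is \emph{large} if $|S_k|\ge n^3$, and $S_k$ is then its \emph{front}. Let $\tau_j$ be the proportion of vertices $x$ of the front with $x_j\ne a_j$, with $\tau_j=0$ if the branch is not large. Note that $\sum_j\tau_j\le r$.

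\begin{lemma}\label{lem:branch}
With this notation:
\begin{enumerate}
\item[(a)] The branch is large with probability $\beta+o(1)$. For fixed $k$, the probability that it is not large although $S_k\ne\emptyset$ is at most $\beta_k-\beta+o(1)$.
\item[(b)] $\E\tau_j=O(r/n)$ for every $j$.
\item[(c)] Let $a_1,\dots,a_m$ be distinct vertices outside $X$, of which $m'$ pairs are adjacent in $Q_n$. Their branches can be coupled with branches taken in $m$ independent copies of $G$ so that all agree with probability $1-O(m^2/n^2+m'/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sizes of the $S_k$ are dominated by a Galton--Watson process with offspring $\mathrm{Bin}(n,p)$. So, for fixed $k$, we have $\Pr[S_k\ne\emptyset]\le\beta_k+o(1)$, and the search stops before layer $k$ with probability $o(1)$. It is thus enough to prove that the branch is large with probability at least $\beta-o(1)$.

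Consider the following \emph{trial}, from a vertex $v$ of a subcube $C$ of dimension at least $n-10\sqrt n$. Grow a tree of depth $\ell=\lfloor0.4\log_cn\rfloor$ from $v$, breadth first. Each processed vertex examines $n-\lceil11\sqrt n\rceil$ edges, in directions of $C$ not yet used by the tree, and its children are the ends of those that belong to $G$. Give up if the tree gets more than $\sqrt n$ vertices. The tree edges have distinct directions, so no edge is examined twice, and we obtain a Galton--Watson tree. Its expected size is $O(n^{0.4})$, so we give up with probability $o(1)$.

The trial \emph{succeeds} if the last generation has at least $n^{1/3}$ vertices. For any $\varepsilon>0$ and large $n$, the offspring law dominates a fixed bounded law with mean $c'\ge c^{0.9}$ and survival probability at least $\beta-\varepsilon$. For that law, the size of generation $\ell$ divided by $(c')^\ell$ almost surely has a positive limit on survival \cite{KS}. Since $(c')^\ell=\Omega(n^{0.36})$, the trial succeeds with probability at least $\beta-o(1)$.

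After a success, take through each vertex of the last generation the subcube of $C$ spanned by the unused directions. These subcubes are disjoint, none of their edges has been examined, and the dimension has dropped by at most $\sqrt n$. So we can run independent trials in them.

Start from $a$, in a subcube of codimension at most $2$ that avoids $X$, and perform ten rounds. The first succeeds with probability at least $\beta-o(1)$. By Chernoff's bound, w.h.p.\ a proportion at least $\beta/2$ of the trials succeed in each later round. We then reach $\Omega(n^{10/3})$ vertices within distance $10\ell\le r$ of $a$. This exceeds $(r+1)n^3$, so the branch is large.

\smallskip
(b) If $X=\emptyset$, the coordinates play symmetric roles and $\E\tau_j\le r/n$. Deleting $X$ changes the branch only if $G$ has a path of length at most $r$ from $a$ to $X$. By \eqref{eq:q}, this has probability at most $2\sum_{k=1}^rc^kq_k=O(1/n)$.

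\smallskip
(c) Consider $m$ possible outcomes with pairwise disjoint vertex sets. An edge examined in two of them must be absent in both. Hence these outcomes are at least as likely to occur together in $G$ as in independent copies. The total variation distance is therefore at most the probability that two of the independent branches meet. For the branches of $a_i$ and $a_j$, this probability is at most $\sum_{k,k'\le r}c^{k+k'}P_{k+k'}(a_i,a_j)$. By \eqref{eq:q}, the sum is $O(1/n)$ if $a_i$ and $a_j$ are adjacent, and $O(1/n^2)$ otherwise.
\end{proof}

If $wb$ is an edge of $G$, the \emph{branch $wb$} is the branch of $b$ in $G-w$. A vertex $w$ is an \emph{anchor} if at least three of the branches $wb$ are large. The anchors are the vertices that we shall locate exactly.

\begin{lemma}\label{lem:anchor}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] For all $i\ne j$ and $s\in\{0,1\}$, there are $(\psi/2+o(1))N$ anchors $w$ with $w_i+w_j=s$.
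\item[(b)] All but $o(N)$ of the vertices of degree at least $3$ in the $2$-core are anchors.
\item[(c)] Let $\omega\to\infty$ and let $Y$ be a set of $o(N)$ vertices, which may depend on $G$. For all but $o(N)$ vertices $v$ of the giant, every anchor nearest to $v$ in $G$ lies outside $Y$ and within distance $\omega$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree of $w$ is asymptotically Poisson of mean $c$. By Lemma~\ref{lem:branch}(a) and (c), $w$ is an anchor with probability $\psi+o(1)$. This event depends only on the edges inside $B(w,r+1)$, so the counts in (a) are local sums, and (a) follows.

Call $w$ a \emph{$k$-anchor} if three of its neighbours have $S_k\ne\emptyset$ in $G-w$. By Lemma~\ref{lem:branch}(a), for fixed $k$ the set $Y_k$ of $k$-anchors that are not anchors has expected size at most $(c(\beta_k-\beta)+o(1))N$. All but $o(N)$ vertices have a tree as their ball of radius $k+1$ in $G$. If such a vertex has degree at least $3$ in the $2$-core, it is a $k$-anchor. Letting $k\to\infty$ gives (b).

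On survival, $T_c$ almost surely has a vertex with three infinite subtrees below it. So there is a sequence $\varepsilon_\ell\to0$ such that, for all fixed $k$ and $\ell$, a given vertex is within distance $\ell$ of a $k$-anchor with probability at least $\beta-\varepsilon_\ell-o(1)$.

Let $b_\ell(v)$ be the size of the ball of radius $\ell$ around $v$ in $G$. By Cauchy--Schwarz, at most $(|Y'|\sum_vb_\ell(v)^2)^{1/2}$ vertices are within distance $\ell$ of a set $Y'$. Moreover $\E b_\ell(v)^2$ is bounded in terms of $c$ and $\ell$. Apply this to $Y'=Y_k\cup Y$, and let $n\to\infty$, then $k\to\infty$. In expectation, at least $(\beta-\varepsilon_\ell-o(1))N$ vertices are within distance $\ell$ of an anchor but not of $Y$. W.h.p.\ they all lie in the giant, because the component of an anchor has at least $n^3$ vertices. As the giant has $(\beta+o(1))N$ vertices, letting $\ell\to\infty$ gives (c).
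\end{proof}

\subsection{Reading one coordinate}

Let $\mu(k)=e^{-tn}t^k/k!$. This is the probability that the continuous walk follows a given walk of length $k$ during $[0,t]$. For non-empty $U,W\subseteq V$ and for $R\subseteq V$, set
\[
Z(U,W,R)=\frac1{|U||W|}\sum_\gamma\mu(|\gamma|)\,p^{-|\gamma|},
\qquad
H(U,W)=\frac1{|U||W|}\sum_{x\in U,\,y\in W}H_t(x,y),
\]
where $\gamma$ ranges over the paths of $G-R$ from $U$ to $W$ of length at most $2tn$. These paths are our long staples. The quantity $Z$ can be computed from the unlabelled graph, whereas $H$ depends on the hidden distances. The following lemma connects them.

\begin{lemma}[Staple Lemma]\label{lem:staple}
Let $u,w\in V$ with $|d(u,w)-n/2|\le2n^{2/3}$. Let $U\subseteq B(u,r+1)$ and $W\subseteq B(w,r+1)$ have at least $n^3$ vertices each. Let $R\subseteq B(u,r+1)\cup B(w,r+1)$ be disjoint from $U\cup W$, with $|R|\le n^{3.1}$. Then, with probability $1-O(n^{-1.9})$,
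\[
Z(U,W,R)=(\kappa+o(1))\,H(U,W).
\]
Both error terms are uniform in $u,w,U,W,R$.
\end{lemma}

We postpone its proof to Section~\ref{sec:staple} and first explain how it is used.

A \emph{probe} is an ordered pair $(u,u')$ of vertices that are adjacent in $G$ and both have degree $M+1$. Let $wb$ be a large branch with front $W$. Let $a\notin\{u,u'\}$ be a neighbour of $u$ or $u'$ whose branch in $G-\{u,u'\}$ is large, with front $U_a$. Let $R_a$ consist of $u,u',w$ and the interiors of these two branches. Define $Z_u(wb)$ as the sum of $Z(U_a,W,R_a)$ over such neighbours $a$ of $u$, and define $Z_{u'}(wb)$ likewise. The \emph{vote} of $wb$ is $0$ if $Z_u(wb)>Z_{u'}(wb)$, and $1$ otherwise.

A coordinate $j$ is \emph{blurred} for the branch $wb$ if $b=w+e_j$ or $\tau_j>n^{-0.1}$.

\begin{lemma}\label{lem:probe}
Let $u'=u+e_j$ and $|d(u,w)-n/2|\le n^{2/3}$, and condition on $(u,u')$ being a probe. With probability $1-O(n^{-1.7})$, every large branch $wb$ for which $j$ is not blurred votes $u_j+w_j$.
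\end{lemma}

\begin{proof}[Proof (assuming Lemma~\ref{lem:staple})]
For a neighbour $a\ne u'$ of $u$ and for $y\in V$, put
\[
\varphi_a(y)=\frac1{|U_a|}\sum_{x\in U_a}\theta^{\,d(x,y)-d(u,y)},
\]
with $\varphi_a=0$ if the branch of $a$ is not large. By \eqref{eq:theta}, the non-zero values lie in $[n^{-0.0025},n^{0.0025}]$. Let $F(y)$ be the average of the $M$ numbers $\varphi_a(y)$. Define $F'(y)$ in the same way with $u$ and $u'$ exchanged.

Fix $a$ and $b$, and reveal the edges at $u,u',w$ and the two branches. All revealed edges are incident with $R_a$, and $|R_a|\le2rn^3+3$. So Lemma~\ref{lem:staple} applies to $Z(U_a,W,R_a)$. The expected number of pairs $(a,b)$ is at most $2Mc$. Using \eqref{eq:H}, we find that with probability $1-O(n^{-1.8})$ every large branch $wb$ satisfies
\begin{equation}\label{eq:Zu}
Z_u(wb)=(\kappa+o(1))\frac M{|W|}\sum_{y\in W}H_t(u,y)F(y),
\end{equation}
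together with the same identity for $u'$ and $F'$.

Next we compare $F$ and $F'$, starting with an idealised model. Choose $M$ neighbours of $u$ other than $u'$ independently and uniformly in $Q_n$, do the same at $u'$, and take the $2M$ branches in independent copies of $G-\{u,u'\}$. Then $F(y)$ is an average of $M$ independent variables with a common mean $f(y)$. By Lemma~\ref{lem:branch}(a),
\[
(\beta-o(1))\,n^{-0.0025}\le f(y)\le n^{0.0025}.
\]
Translation by $e_j$ shows that the corresponding mean for $F'(y)$ is $f(y+e_j)$. If $x_j=u_j$, flipping $y_j$ does not change $d(x,y)-d(u,y)$. So Lemma~\ref{lem:branch}(b) gives $|f(y+e_j)-f(y)|=O(n^{-0.9})$. By Hoeffding's inequality, $F(y)$ and $F'(y)$ are both within $n^{-0.01}$ of $f(y)$, except with probability $e^{-n^{0.07}}$. We can afford a union bound over the $e^{O(\log^2n)}$ vertices $y\in B(w,r+1)$.

The chosen neighbours are distinct with probability $1-o(1)$. Conditioning on this at most doubles the failure probability, and gives the true law of the neighbours of a probe. Among these $2M$ vertices, the expected number of pairs adjacent in $Q_n$ is $M^2/(n-1)$. By Lemma~\ref{lem:branch}(c), returning to $G$ costs $O(M^2/n^2)$. Thus, with probability $1-O(n^{-1.8})$, both $F(y)$ and $F'(y)$ equal $(1+o(1))f(y)$ throughout $B(w,r+1)$.

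Finally, $H_t(u',y)/H_t(u,y)$ is $\theta$ if $y_j=u_j$, and $1/\theta$ otherwise. If $j$ is not blurred, then $y_j=w_j$ for all but a proportion $n^{-0.1}$ of the $y\in W$. The weights $H_t(u,y)f(y)$ vary over $W$ by a factor $O(n^{0.01})$, so these exceptions are negligible in \eqref{eq:Zu}. Hence $Z_{u'}(wb)/Z_u(wb)$ is $\theta+o(1)$ if $w_j=u_j$, and $1/\theta+o(1)$ otherwise. Since $\theta<1$ is a constant, the vote is correct.
\end{proof}

Different branches at the same vertex rarely blur the same coordinate.

\begin{lemma}\label{lem:blur}
For a given vertex $w$, w.h.p.\ no coordinate is blurred for two branches at $w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:branch}(b) and Markov's inequality, $\Pr[\tau_j>n^{-0.1}]=O(rn^{-0.9})$. Given two neighbours of $w$, independent branches from them therefore share a blurred coordinate with probability $O(n\cdot r^2n^{-1.8}+rn^{-0.9})=o(1)$. Lemma~\ref{lem:branch}(c) transfers this bound to $G$, and the expected number of pairs of neighbours is at most $c^2$.
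\end{proof}

\subsection{The algorithm}

The algorithm has four steps, none of which uses the hidden coordinates.
\begin{enumerate}
\item Find the anchors, and choose three large branches at each of them.
\item Sample $\lceil n\log^2n\rceil$ probes independently and uniformly. For each sampled probe $e$ and each anchor $w$, let $A_e(w)$ be the majority vote of the three chosen branches.
\item Greedily select a maximal family of sampled probes such that any two of the functions $A_e$ agree on between $1/4$ and $3/4$ of the anchors. If it has $n$ members, let $z(w)$ be the vector of their $n$ answers at the anchor $w$.
\item Give every other vertex the position of a nearest anchor, or an independent uniform position if its component has no anchor.
\end{enumerate}
If there is no probe, or the family does not have $n$ members, the output is arbitrary.

The expected number of paths of $G$ of length at most $2tn$ is at most $N(2tn+1)c^{2tn}=N^{O(1)}$. We can enumerate them all, so the expected running time is $N^{O(1)}$.

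\begin{lemma}\label{lem:correct}
W.h.p.\ there is an isometry $\pi$ such that $z=\pi$ on all but $o(N)$ anchors.
\end{lemma}

\begin{proof}
A given ordered edge of $Q_n$ is a probe with probability
\[
\eta=p\left(\binom{n-1}Mp^M(1-p)^{n-1-M}\right)^2=2^{-o(n)}.
\]
The number of probes of a given direction is a local sum, so w.h.p.\ it is $(1+o(1))N\eta$ for every direction. It follows that w.h.p.\ all $n$ directions occur in the sample.

Call a pair formed by a probe and a vertex $w$ \emph{bad} if the conclusion of Lemma~\ref{lem:probe} fails for it. The distance hypothesis of that lemma excludes only a proportion $2e^{-2n^{1/3}}$ of the vertices. So the expected number of bad pairs is $nN\eta\cdot O(n^{-1.7}N)$. On the event that there are at least $nN\eta/2$ probes, the expected number of vertices that form a bad pair with some sampled probe is $O(n^{-0.7}N\log^2n)=o(N)$.

With Lemma~\ref{lem:blur}, this shows that w.h.p.\ all but $o(N)$ anchors $w$ have the following property. For every sampled probe $e=(u,u+e_j)$, at least two of the three votes are correct, and hence $A_e(w)=u_j+w_j$.

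Two sampled probes of the same direction thus agree on a proportion $o(1)$ or $1-o(1)$ of the anchors. By Lemma~\ref{lem:anchor}(a), two of different directions agree on a proportion $1/2+o(1)$. So Step 3 selects exactly one probe of each direction. Outside the exceptional anchors, $z$ then permutes the coordinates and adds a fixed vector.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Part (a) follows from Lemma~\ref{lem:correct} and Lemma~\ref{lem:anchor}(a) and (b). Part (b) follows from Lemma~\ref{lem:anchor}(c), with $Y$ the set of misplaced anchors, since Hamming distance is at most distance in $G$. Taking $\omega=\log n$, the giant contributes $o(1)$ to the error. W.h.p.\ the other $(1-\beta+o(1))N$ vertices have no anchor in their component. They receive independent uniform positions and contribute $(1-\beta)/2+o(1)$. This gives (c).
\end{proof}

\begin{remark}
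An \emph{embedding} of $G$, in the sense of \cite{BPR}, is a permutation of $V$ that maps the edges of $G$ to edges of $Q_n$. If $\sigma$ is a uniformly random embedding, then $\sigma(G)$ has the same law as $G$, and both graphs give the algorithm the same input. Applying Lemma~\ref{lem:correct} to each shows that w.h.p.\ $\sigma$ agrees with an isometry on all but $o(N)$ anchors.
\end{remark}

\subsection{Staple Lemma}\label{sec:staple}

It remains to prove Lemma~\ref{lem:staple}. The expectation of $Z$ differs from $H$ mainly because the continuous walk may step straight back, and this accounts for the factor $\kappa$. For the variance, a second path pays a factor about $1/c$ for each edge that it shares with the first. It rarely returns to the first path after leaving it, and it has many possible starting points.

Let $H^*$ be the maximum of $H_t$ on $U\times W$. By \eqref{eq:H} and \eqref{eq:theta},
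\begin{equation}\label{eq:star}
H^*\le n^{0.01}H(U,W).
\end{equation}
Write $Z=Z(U,W,R)$. In the next two lemmas we keep the hypotheses of Lemma~\ref{lem:staple}.

\begin{lemma}\label{lem:mean}
$\E Z=(\kappa+o(1))H(U,W)$.
\end{lemma}

\begin{proof}
For $x\in U$ and $y\in W$, consider the continuous walk from $x$ conditioned to be at $y$ at time $t$. Let $\kappa(x,y)$ be the probability that it traces a path of length at most $2tn$ avoiding $R$. Then $\E Z$ is the average of $H_t(x,y)\kappa(x,y)$ over $U\times W$.

Under this conditioning, the numbers $k_i$ of flips of the coordinates are independent Poisson variables of mean $t$, each conditioned on its parity. Given these numbers, the successive directions form a uniformly random arrangement of the flips, which we call the \emph{word}. The mean of $k_i$ is $t\tanh t$ in the even case and $t\coth t$ in the odd case. The mean of $k_i(k_i-1)$ is $t^2$ in both. Since $d(x,y)=(1/2+o(1))n$, w.h.p.\ we have
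\[
m:=\sum_ik_i=(t\coth2t+o(1))n,\qquad m_2:=\sum_ik_i(k_i-1)=(t^2+o(1))n,\qquad\max_ik_i\le\log n.
\]
Also, w.h.p.\ at least $\zeta m$ directions are \emph{single}, meaning that $k_i=1$, where $\zeta>0$ is a constant. Fix such numbers $k_i$ and put $h=\lceil\log^2n\rceil$. Then $n+h\le m\le2tn$. Given any $h$ letters of the word, another position carries a specified direction with probability at most $\varrho:=(\log n)/n$.

\smallskip
\emph{Immediate returns.} Let $L$ be the number of pairs of equal consecutive letters. There are $m_2$ ordered pairs of distinct flips with the same direction. For $k$ distinct such pairs, the probability that each is consecutive, in the given order, is at most $(m-k)!/m!$. Equality holds if the pairs are disjoint, which is true of all but $o(m_2^k)$ of the $k$-tuples. So the $k$th factorial moment of $L$ tends to $(t\tanh2t)^k$. Hence $L$ is asymptotically Poisson, and $\Pr[L=0]=\kappa+o(1)$.

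\smallskip
\emph{Longer loops.} A loop is a block of consecutive letters in which every direction occurs an even number of times. It contains no single direction. So the probability of a loop of length at least $h$ is at most $m^2(1-\zeta)^h=o(1)$. By pairing the letters, the probability of a loop of length $2i$ with $4\le2i<h$ is at most $m\sum_{i\ge2}(h\varrho)^i=o(1)$.

\smallskip
\emph{Visits to $R\cap B(u,r+1)$.} W.h.p.\ the first $h$ letters include at least $\zeta h/2>2(r+1)$ single directions. These coordinates never flip back, so from step $h$ on the walk is outside $B(u,r+1)$. With probability $1-O(h^2\varrho)$, the first $h$ letters are also distinct and avoid the coordinates in which $x$ and $u$ differ.

Suppose that both events hold and that the walk visits $v\in R\cap B(u,r+1)$, necessarily at a step $k$ with $1\le k<h$. Then $x$ lies on a geodesic from $u$ to $v$, and $d(x,v)=k$. The first $k$ letters must be the coordinates in which $x$ and $v$ differ, which has probability at most $k!\,\varrho^k$. For given $v$ and $k$ there are at most $(r+1)^k/k!$ such vertices $x$. So the probability of a visit is at most $o(1)+\epsilon(x)$, where $\epsilon(x)$ does not depend on $y$ and
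\[
\frac1{|U|}\sum_{x\in U}\epsilon(x)\le\frac{|R|}{|U|}\sum_{k\ge1}((r+1)\varrho)^k\le n^{-0.8}.
\]

Reversing time gives a similar bound $o(1)+\epsilon'(y)$ for visits to $R\cap B(w,r+1)$. Thus $|\kappa(x,y)-\kappa|\le o(1)+\epsilon(x)+\epsilon'(y)$, uniformly in $x$ and $y$. It follows that $\E Z=(\kappa+o(1))H(U,W)+O(n^{-0.8}H^*)$, and \eqref{eq:star} completes the proof.
\end{proof}

We now state the remaining conditions on $t$. Put $\delta=e^{-t/2}$, $\Lambda=(1+\delta)/(1-\delta)$ and $\lambda=\Lambda/(1-1/t)$. For $t$ large enough,
\begin{equation}\label{eq:t}
\lambda<\min(c,1.05),\qquad\Lambda^{2t}\le e^{0.05},\qquad\frac{2\delta}{1-\delta}\le\frac1t,\qquad\frac{1-e^{-2t}}2\ge e^{-3/4}.
\end{equation}

\begin{lemma}\label{lem:var}
$\mathrm{Var}\,Z=O(n^{-2})\,H^*H(U,W)$.
\end{lemma}

\begin{proof}
In this proof all paths lie in $Q_n$ and have length at most $2tn$. Edge-disjoint paths appear in $G$ independently, and the weights $\mu(|\gamma|)/(|U||W|)$ of the paths from $U$ to $W$ sum to at most $H(U,W)$. So it suffices to fix a path $\gamma$ and show that
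\[
\Phi:=\frac1{|U||W|}\sum_{\gamma'}\mu(|\gamma'|)\,p^{-|\gamma\cap\gamma'|}=O(n^{-2}H^*),
\]
where $\gamma'$ ranges over the paths from $U$ to $W$ that share an edge with $\gamma$.

\smallskip
\emph{Comparing kernels.} For $0\le s\le t$ and any vertices $x,y,x',y'$, we claim that
\begin{equation}\label{eq:harnack}
H_{t-s}(x',y')\le e^{ns/t}\,\Lambda^{d(x,x')+d(y,y')}\,H_t(x,y).
\end{equation}
If $s\ge3t/4$, the right side is at least $1$ by the last condition in \eqref{eq:t}. Otherwise all times $s'\in[t-s,t]$ satisfy $e^{-2s'}\le\delta$. By \eqref{eq:H}, changing the distance by one then changes $H_{s'}$ by a factor at most $\Lambda$. Also, the derivative of $\log H_{s'}(x,y)$ in $s'$ has absolute value at most $2n\delta/(1-\delta)\le n/t$. This proves the claim.

\smallskip
\emph{Removing the middle of $\gamma'$.} View $\mu(k)$ as the integral of $e^{-tn}$ over the jump times $0<s_1<\dots<s_k<t$. Given $\gamma'$ and its jump times, let $\alpha$ be the initial segment that ends with the last edge of $\gamma$ crossed before time $t/2$. Let $s$ be the time of that crossing. If there is no such edge, $\alpha$ is empty and $s=0$. Define $\alpha'$ and $s'$ in the same way after reversing time. At least one of $\alpha,\alpha'$ is non-empty, and the part between them uses no edge of $\gamma$.

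Dropping all constraints on that part and summing over it gives $H_{t-s-s'}(x',y')$, where $x'$ and $y'$ are the ends of $\alpha$ and $\alpha'$. We bound this by \eqref{eq:harnack}. If $|\alpha|=k\ge1$, integrating over its jump times leaves the factor
\[
\Lambda^k\int_0^{t/2}e^{ns/t}\,e^{-ns}\frac{s^{k-1}}{(k-1)!}\,ds\le n^{-k}\rho(k),
\qquad\text{where}\quad\rho(k)=\Lambda^k\min\{(1-1/t)^{-k},e^{n/2}\}.
\]
Consequently $\Phi\le H^*(\Gamma_U+\Gamma_W+\Gamma_U\Gamma_W)$, where
\[
\Gamma_U=\frac1{|U|}\sum_\alpha\rho(|\alpha|)\,n^{-|\alpha|}\,p^{-|\alpha\cap\gamma|},
\]
the sum being over the paths $\alpha$ that start in $U$ and whose last edge is in $\gamma$. By symmetry, we only need to prove that $\Gamma_U=O(n^{-2})$.

\smallskip
\emph{The weight $\rho$.} We have $\rho(k+k')\le\rho(k)\rho(k')$ and $\rho(k)\le\lambda^k$. For $k\le2tn$, \eqref{eq:t} also gives $\rho(k)\le e^{0.55n}$. We claim that for each fixed $j\ge1$,
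\begin{equation}\label{eq:tail}
\sum_{2j\le k\le2tn}\rho(k)q_k=O(n^{-j}).
\end{equation}
We use \eqref{eq:q}. For $k\le n/2$ and $i=\lfloor k/2\rfloor$, the term is at most $\lambda(\lambda^2i/n)^i$ with $\lambda^2i/n\le0.3$, and these terms sum to $O(n^{-j})$. For $n/2<k\le2n$ it is $O(1.05^{2n}4^{-n/4})$. For $k>2n$ it is at most $2e^{-0.12n}$. This proves \eqref{eq:tail}.

\smallskip
\emph{Cutting $\alpha$ into runs.} Split $\alpha$ into maximal runs of edges inside and outside $\gamma$. It consists of a first outside run, possibly empty, then an inside run, then any number of pairs formed by an outside run and an inside run. The weight of $\alpha$ is at most the product of the weights of its runs, where a run of length $k$ weighs $\rho(k)n^{-k}$ outside $\gamma$ and $(\lambda/c)^k$ inside. We bound the total weight of each kind of run.
\begin{itemize}
\item The first run goes from $U$ to a vertex $v$ of $\gamma$. We have $|U|^{-1}\sum_{x\in U}P_k(x,v)\le\min(n^{-3},q_k)$. By \eqref{eq:tail} with $j=3$, these runs have total weight $O(n\cdot n^{-3})$, including the factor $1/|U|$.
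\item An inside run is a subpath of $\gamma$. Those starting at a given vertex have total weight at most $C_0:=2\lambda/(c-\lambda)$.
\item A later outside run joins two distinct vertices of $\gamma$. By \eqref{eq:q} and \eqref{eq:tail} with $j=2$, those of length at least $2$ starting at a given vertex have total weight $O(n\cdot n^{-2})$.
\item The outside runs of length $1$ from $v$ to $\gamma$ have total weight at most $\lambda D(v)/n$, where $D(v)$ is the number of neighbours of $v$ in $Q_n$ that lie on $\gamma$.
\end{itemize}
Only the last kind needs more care. Let $\xi=\min(1,1/(4\lambda C_0))$ and $K=\lceil3t/\xi\rceil$, and call $v$ \emph{crowded} if $D(v)>\xi n$. Two vertices of $Q_n$ have at most two common neighbours. So $K$ crowded vertices would together have at least $K\xi n-K^2>2tn+1$ neighbours on $\gamma$, which is impossible.

Multiply by $\xi$ the weight of each later outside run of length $1$ that starts at a crowded vertex. Since $\alpha$ is a path, this divides its weight by at most $\xi^{-K}$. With the new weights, the pairs of runs starting at a given vertex have total weight at most $(\lambda\xi+O(1/n))C_0\le1/2$. Therefore
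\[
\Gamma_U\le\xi^{-K}\cdot O(n^{-2})\cdot C_0\sum_{i\ge0}2^{-i}=O(n^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:staple}}]
By Lemmas~\ref{lem:mean} and \ref{lem:var} and by \eqref{eq:star}, we have $\mathrm{Var}\,Z=O(n^{-1.99})(\E Z)^2$. By Chebyshev's inequality, $|Z-\E Z|\le\E Z/\log n$ with probability $1-O(n^{-1.9})$.
\end{proof}

\section{Few misplaced vertices}\label{sec:exp}

We turn to Theorem~\ref{thm:exp}, in which $pn\to\infty$. We split $G$ into many independent graphs of bounded average degree and run the previous algorithm on each. A vertex is then typically misplaced only if it fails to be an anchor in nearly all of them.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:exp}}]
As $c\to\infty$ we have $\beta\to1$, and hence $1-\psi=e^{-(1-o(1))c}$. Fix $c$ such that
\[
\psi>0.9\qquad\text{and}\qquad2(1-\psi)\le e^{-(1-\varepsilon/2)c}.
\]
Let $k=\lfloor pn/c\rfloor-1$ and $p'=1-(1-c/n)^{k+1}$, so that $p'\le p$. Keep each edge of $G$ with probability $p'/p$. Give each kept edge a random subset of $\{0,\dots,k\}$, which contains each index independently with probability $c/n$ and is conditioned to be non-empty. Let $G_i$ consist of the edges whose subset contains $i$. Then $G_0,\dots,G_k$ are independent copies of $Q_n(c/n)$.

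Run Steps 1--3 on each $G_i$, with fresh random names, and let $z_i$ be the resulting map on its anchors. By Lemmas~\ref{lem:anchor} and \ref{lem:correct}, there is a sequence $\delta_n\to0$ such that each run is w.h.p.\ \emph{good} in the following sense: for some isometry $\pi_i$, we have $z_i=\pi_i$ on at least $0.9N$ anchors, and $z_i\ne\pi_i$ on at most $\delta_nN$ anchors. The isometry $\pi_i$ is unique, because distinct isometries agree on at most $N/2$ vertices.

Suppose that runs $0$ and $i$ are good. Compare a coordinate of $z_0$ with a coordinate of $z_i$ or its complement. If the corresponding coordinates of $\pi_0$ and $\pi_i$ are the same function, they agree on at least $0.8N$ common anchors. Otherwise they agree on at most $N/2+2\delta_nN$. Using the threshold $2N/3$, we can thus compute $\pi_0\pi_i^{-1}$. For each $i\ge1$ we compose $z_i$ with the isometry found by this test, or with the identity if none is found. Each run then proposes a position for each of its anchors, and every vertex takes its most frequent proposal, if it has one. The total expected time is $N^{O(1)}$.

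Fix a vertex $v$. Let $X_i=0$ if $v$ is not an anchor of $G_i$. Let $X_i=1$ if it is an anchor, run $i$ is good and $z_i(v)=\pi_i(v)$. Let $X_i=-1$ otherwise. These variables are independent. Since the names are random, their law does not depend on $v$. Averaging over $v$ therefore gives $\Pr[X_i=0]=1-\psi+o(1)$ and $\Pr[X_i=-1]=o(1)$.

If run $0$ is good and $X_1+\dots+X_k>0$, then $v$ receives the position $\pi_0(v)$. With $s=(1-\psi)/2$ and $n$ large,
\[
\Pr[X_1+\dots+X_k\le0]\le\big(\E s^{X_1}\big)^k\le\big(2(1-\psi)\big)^k=O\big(e^{-(1-\varepsilon/2)pn}\big).
\]
As $pn\to\infty$, Markov's inequality shows that w.h.p.\ at most $e^{-(1-\varepsilon)pn}N$ vertices are misplaced.
\end{proof}

\section{Unrecoverable vertices}\label{sec:lower}

Finally we prove Theorem~\ref{thm:lower}. The obstruction is that isomorphic components can be exchanged without changing the input.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}}]
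Given $G$, let $\sigma$ be a random automorphism of $G$, independent of the names. Composing the naming with $\sigma^{-1}$ changes neither its law nor the graph that the algorithm sees. So it is enough to fix $G$ and a map $z$, and to compare $z$ with $\pi\circ\sigma$ for every isometry $\pi$.

\smallskip
(a) Fix $k$, and let $V_k$ be the set of vertices in components with at most $k$ vertices. Group them by the isomorphism type of their rooted component, which gives a bounded number of classes. By symmetry, and since the relevant sums are local, w.h.p.\ each class is split evenly by every coordinate, up to $o(N)$ vertices. Also w.h.p.\ $|V_k|=(\Pr[|T_c|\le k]+o(1))N$.

Let $\sigma$ be uniform among the automorphisms that fix all vertices outside $V_k$. For $v\in V_k$, the vertex $\sigma(v)$ is uniform in the class of $v$. Hence, for every $z$ and $\pi$, the sum
\[
\sum_{v\in V_k}d\big(z(v),\pi(\sigma(v))\big)
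\]
has mean $n|V_k|/2+o(nN)$. Reveal $\sigma$ one component at a time. Two choices at a given step can be coupled so that they differ on at most two components, so each step changes the conditional mean by at most $2kn$. By Azuma's inequality, the sum falls $\varepsilon nN$ below its mean with probability at most $e^{-\varepsilon^2N/(8k^2)}$. This allows a union bound over the $2^nn!$ isometries. Thus w.h.p.\ the error is at least $\frac12\Pr[|T_c|\le k]-o(1)$, and $\Pr[|T_c|\le k]\to1-\beta$ as $k\to\infty$.

\smallskip
(b) The number of isolated vertices is a local sum with mean $(1-p)^nN=2^{n-o(n)}$. So w.h.p.\ the set $I$ of these vertices has at least half that size. Let $\sigma$ be a uniform permutation of $I$, and let $m=\lceil|I|/2\rceil$. For given $z$ and $\pi$, the probability that $z(v)=\pi(\sigma(v))$ for at least $m$ vertices $v\in I$ is at most $\binom{|I|}m(|I|-m)!/|I|!=1/m!$. Since $2^nn!/m!\to0$, w.h.p.\ at least half of $I$ is misplaced with respect to every isometry.
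\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined when the coordinates of a percolated hypercube can be recovered from its isomorphism type. Non-trivial recovery starts at $pn=1$, and exact recovery of almost all vertices requires $pn\to\infty$ (Theorems~\ref{thm:main}, \ref{thm:exp} and \ref{thm:lower}). In both regimes, polynomial time is enough to match the lower bound: the limiting error in the first, and the exponent up to a factor $1-\varepsilon$ in the second when $p\to0$.

\medskip
For fixed $c$, we locate exactly a proportion $\psi(c)$ of the vertices, and we do not claim that this proportion is optimal. A vertex whose two neighbours have been located has two possible positions, and one of them may already be occupied. Finding the largest proportion that can be located seems to require an analysis of these exclusions. We also leave open the barely supercritical range $pn=1+o(1)$, where one would like to recover the giant component although it has only $o(N)$ vertices.

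\medskip
Our algorithm enumerates all paths of length up to $2tn$, so the exponent of its running time is large. Non-backtracking walks can be counted in time $N^{1+o(1)}$, but small dense subgraphs of $G$ may dominate such counts. Can Theorem~\ref{thm:main} be achieved in almost linear time? Finally, our statement about embeddings concerns a uniformly random one, while that of \cite{BPR} concerns all of them. We do not know whether, for every $c>1$, w.h.p.\ every embedding agrees with an isometry on almost all anchors.

\end{document}
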